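# A short proof of the averaging principle for McKean–Vlasov equations with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hao and Röckner proved total variation and strong rates in the averaging principle for distribution dependent SDEs with locally $L^p$ drift. We give a short proof in which one change of variable in a deterministic integral replaces their time discretization and stochastic quadrature estimates. The proof also improves the strong estimate: it holds for all moments, and its exponent is independent of $p$ and optimal.

## 1. The result

For $z\in\mathbb Z^d$ let $Q_z=z+[0,1)^d$. Throughout, $\|f\|_p=\sup_z\|f\|_{L^p(Q_z)}$ is the norm of the uniformly local space $\widetilde L^p$. Consider

$$
dX^\varepsilon_t=b(t/\varepsilon,X^\varepsilon_t,\mu^\varepsilon_t)\,dt+\sigma(X^\varepsilon_t)\,dW_t,\qquad
dX_t=\bar b(X_t,\mu_t)\,dt+\sigma(X_t)\,dW_t .
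$$

Here $X_0^\varepsilon=X_0=\xi$ is any $\mathcal F_0$-measurable random vector, and $\mu_t^\varepsilon,\mu_t$ are the laws of $X_t^\varepsilon,X_t$. The coefficients are measurable. For some $p,p_1\in(d\vee2,\infty)$ and $\kappa\ge1$, they satisfy the following for all values of the arguments.

- **(A1)** $\|b(t,\cdot,\mu)\|_p\le\kappa$ and $\|b(t,\cdot,\mu)-b(t,\cdot,\nu)\|_p\le\kappa\|\mu-\nu\|_{\rm var}$.
- **(A2)** $\big\|\frac1\tau\int_t^{t+\tau}b(s,\cdot,\mu)\,ds-\bar b(\cdot,\mu)\big\|_p\le\kappa\,\omega(\tau)$, where $\omega(\tau)\to0$ as $\tau\to\infty$.
- **(A3)** $\sigma$ is continuous, $\kappa^{-1}|y|\le|\sigma(x)y|\le\kappa|y|$, and $\|\nabla\sigma\|_{p_1}\le\kappa$.

These follow from the hypotheses of [CHR]. Their $p_0,p$ are our $p,p_1$, their local norms are equivalent to ours, and they assume a pointwise form of (A2). Letting $\tau\to\infty$ shows that $\bar b$ also satisfies (A1). Both equations have unique strong solutions [Zh, HRZ]. Put

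$$\theta=\frac d{2p}<\frac12,\qquad \gamma=\frac12-\theta .$$

### Previous results

The main theorem of Cheng, Hao and Röckner [CHR, Theorem 1.2] states that, for $\ell\in(0,1)$,

$$
\sup_{t\le T}\|\mu^\varepsilon_t-\mu_t\|_{\rm var}\le C\inf_{h>0}\big(\omega(h/\varepsilon)+h^{\gamma}\big),\tag{1}
$$

$$
\mathbb E\sup_{t\le T}|X^\varepsilon_t-X_t|^{2\ell}\le C\inf_{h>0}\big(\omega(h/\varepsilon)^2+h^{2\gamma}\big)^\ell.\tag{2}
$$

When $b$ does not depend on the law, their Theorem 1.3 replaces $2\gamma$ in (2) by any exponent in $(0,1)$.

I know of no other proof of (1) and (2). Cheng, Hao and Zhang [CHZ] later avoided time discretization for law-independent Hölder drifts and $\alpha$-stable noise. The stability theorem of Galeati and Ling [GL, Theorem 1.2] uses norms of the drift difference that do not become small under oscillation in time.

### What is new

**Theorem 1.** *Assume (A1)–(A3), and let $T>0$ and $1\le m<\infty$. There is $C=C(d,p,p_1,\kappa,T,m)$ such that, for all $\varepsilon>0$, $h\in(0,1]$ and $t\le T$,*

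$$
\|\mu^\varepsilon_t-\mu_t\|_{\rm var}\le C\big(\omega(h/\varepsilon)+\sqrt h\,(t\vee h)^{-\theta}\big),\tag{3}
$$

$$
\Big(\mathbb E\sup_{s\le T}|X^\varepsilon_s-X_s|^m\Big)^{1/m}\le C\big(\omega(h/\varepsilon)+\sqrt h\big).\tag{4}
$$

This contains both theorems of [CHR]. For $h\le1$, use $\sqrt h\,(t\vee h)^{-\theta}\le h^\gamma$ in (3), and $m=2$ with Jensen's inequality in (4). For $h>1$ it suffices that the left sides of (1) and (2) be bounded. This follows from the case $h=1$, since (A2) remains true with $\omega\wedge2$ in place of $\omega$.

The proof in [CHR] rests on quadrature estimates for $\int(f(s,X_s)-f(s,X_{h\lfloor s/h\rfloor}))\,ds$. These are proved in turn at stopping times, in maximal form, with drift, and with law dependence. That proof also uses a backward Kolmogorov equation with singular drift, separate discretizations for (1) and (2), a stochastic Gronwall lemma, and a second, elliptic, Zvonkin transform for Theorem 1.3.

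We need none of these. The oscillation is used only in Lemma 4, which moves a time shift from the drift onto the kernel it is integrated against. Applying this lemma to Duhamel's formula gives (3). Applying it to a corrector for Zvonkin's map gives (4). The results we quote are standard, are also used in [CHR], and do not involve averaging.

Several ideas are borrowed:

- Moving averages are classical in averaging for ODEs [SVM].
- Using time regularity of the semigroup in place of regularity of the drift follows [DG, CHR].
- Time-weighted dual $\widetilde L^p$ norms of laws appear in [HRW].
- The drift is removed as in [Zv, XXZZ].
- The corrector is an instance of the Itô–Tanaka trick [FGP], which is used for stability in [GL].
- The final logarithmic functional is that of Crippa and De Lellis [CD].

We write $\lesssim$ for inequality up to a constant with the dependence allowed in Theorem 1. Time shifts $\eta$ always lie in $(0,1]$.

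## 2. Standard tools

The statements of this section hold for every $T$, so we may also use them up to time $T+1$. Let $L=\frac12(\sigma\sigma^*)_{ij}\partial_i\partial_j$. Its coefficients are Hölder continuous by Morrey's inequality. Put $\bar p=p\wedge p_1$, fix $q\in(2,\infty)$ with $(d\vee2)/\bar p+2/q<1$, and set

$$[g]=\sup_z\|g\|_{L^q(0,T;L^{\bar p}(Q_z))}.$$

Let $\mathcal W$ be the space of continuous $v$ with $\|v\|_{\mathcal W}=[v]+[\nabla v]+[\nabla^2v]+[\partial_tv]<\infty$. We quote four facts.

**(T1) Gaussian bounds** ([LSU, Ch. IV, §13], [CHXZ, Theorem 2.3]). The semigroup $P_t$ of the driftless diffusion has a density $\mathsf p_t(x,y)$, which solves $\partial_t\mathsf p=L_x\mathsf p$ classically. For $j=0,1,2$ and $t\le T$,
$$|\nabla_x^j\mathsf p_t(x,y)|\lesssim t^{-(d+j)/2}e^{-c|x-y|^2/t}.$$

**(T2) Sobolev regularity** ([XXZZ, Theorem 3.2]). If $[f]<\infty$, then $\partial_tv+Lv+f=0$, $v_T=0$, has a unique solution in $\mathcal W$, and $\|v\|_{\mathcal W}\lesssim[f]$.

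**(T3) Uniqueness and Itô's formula** ([XXZZ, Theorem 1.1 and Lemma 4.1]). If $\sup_t\|A_t\|_p<\infty$, the equation $dY=A_t(Y)\,dt+\sigma(Y)\,dW$ has uniqueness in law. Itô's formula holds for $v_t(Y_t)$ whenever $v\in\mathcal W$.

**(T4) Maximal function** ([XXZZ, Lemma 2.1]). The spatial maximal operator $\mathcal M$ over radii at most $1$ satisfies $[\mathcal Mg]\lesssim[g]$. For bounded $f\in W^{1,1}_{\rm loc}$ and $x,y$ outside a null set,
$$|f(x)-f(y)|\lesssim|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)+\|f\|_\infty\big).$$

Our exponents allow the case $d=1$ to be deduced from $d=2$ by adding a dummy coordinate.

### Semigroup bounds

For $y\in Q_z$ we have $e^{-c|y|^2/t}\lesssim e^{-|z|}e^{-c|y|^2/(2t)}$. Cut the Gaussian in (T1) into cubes and apply Hölder's or Young's inequality to each piece. For $1\le\rho\le\rho'\le\infty$ and $j\le2$, this gives

$$
P_t|f|(x)\lesssim t^{-\frac d{2\rho}}\sum_ze^{-|z|}\|f\|_{L^\rho(x-Q_z)},\tag{5}
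$$

$$
\|\nabla^jP_t\|_{\rho\to\rho'}\lesssim t^{-\frac j2-\frac d2(\frac1\rho-\frac1{\rho'})}.\tag{6}
$$

Since $P_{t+\eta}-P_t=P_{t/2}\int_{t/2}^{t/2+\eta}LP_s\,ds$, it follows that

$$
\|\nabla^j(P_{t+\eta}-P_t)\|_{\rho\to\rho'}\lesssim \Big(1\wedge\frac\eta t\Big)\,t^{-\frac j2-\frac d2(\frac1\rho-\frac1{\rho'})}.\tag{7}
$$

We adopt the convention **$P_t=0$ for $t\le0$**, and put

$$k_\eta(t)=(t+\eta)^{-1/2}\mathbf 1_{-\eta<t\le0}+t^{-1/2}(1\wedge\eta/t)\mathbf 1_{t>0}.$$

Then $\int_{\mathbb R}k_\eta=6\sqrt\eta$, and $k_\eta(t)\le\sqrt\eta/t$ for $t>0$. By (6) and (7), for all real $t\le T$,

$$
\|\nabla(P_{t+\eta}-P_t)\|_{\rho\to\rho}+\|P_{t+\eta}-P_t\|_{p\to\infty}\lesssim k_\eta(t).\tag{8}
$$

### Integrability along solutions

A continuous local martingale $M$ with $M_0=0$ satisfies

$$
\Big(\mathbb E\sup_{t\le T}e^{M_t}\Big)^2\le2\,\mathbb Ee^{4\langle M\rangle_T}.\tag{9}
$$

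Indeed, the supermartingale $U=e^{4M-8\langle M\rangle}$ has $\mathbb P(\sup U>x)\le1/x$, so $\mathbb E\sup U^{1/2}\le2$. Now apply Cauchy–Schwarz to $e^M=U^{1/4}e^{2\langle M\rangle}$.

**Lemma 2.** *Let $Y$ be as in (T3), with $\sup_t\|A_t\|_p\le\kappa$, and let $\nu_t$ be the law of $Y_t$.*

*(a) If $[g]\lesssim1$, then $\mathbb E\exp\int_0^T|g_t(Y_t)|^2dt\lesssim1$.*

*(b) $\|f\|_{L^2(\nu_t)}\lesssim t^{-\theta}\|f\|_p$ for $0<t\le T$.*

*Proof.* Let $Y^0$ be the driftless diffusion with the same initial value. By (5) with $\rho=\bar p/2$ and Hölder's inequality in time,

$$\sup_x\int_0^\tau P_r|g_{s+r}|^2(x)\,dr\lesssim\tau^{1-d/\bar p-2/q}[g]^2\qquad(s+\tau\le T).$$

Choose $\tau$ so that the left side is at most $1/2$. Expanding the exponential and using the Markov property (Khasminskii's lemma) bounds the conditional exponential moment on each interval of length at most $\tau$ by $2$. This proves (a) for $Y^0$, with bound $2^{\lceil T/\tau\rceil}$.

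Let $M=\int(\sigma^{-1}A_t)(Y^0_t)\cdot dW_t$ and $\mathcal E=e^{M_T-\langle M\rangle_T/2}$. By the case just proved, Novikov's criterion and (9), $\mathcal E$ is a probability density with bounded moments of every order. By Girsanov's theorem and (T3), $Y$ has the law of $Y^0$ under $\mathcal E\,\mathbb P$. Hölder's inequality now gives (a). Together with (6), it also gives

$$\|f\|_{L^2(\nu_t)}\lesssim\big\|P_t|f|^p\big\|_\infty^{1/p}\lesssim t^{-\theta}\|f\|_p.\qquad\square$$

We record two consequences of Itô's formula. First, applying it along the driftless diffusion identifies the solution in (T2) as

$$(Gf)_s=\int_s^TP_{r-s}f_r\,dr.$$

Second, for $\varphi\in\widetilde L^p$ we have Duhamel's formula

$$
\nu_t(\varphi)=\nu_0(P_t\varphi)+\int_0^t\nu_s(A_s\cdot\nabla P_{t-s}\varphi)\,ds.\tag{10}
$$

For $\varphi\in C_b$, apply the classical Itô formula to $P_{t-s}\varphi(Y_s)$ and let $s\uparrow t$. The general case follows by a monotone class argument and truncation, because the integrand is $\lesssim s^{-\theta}(t-s)^{\gamma-1}\|\varphi\|_p$.

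## 3. Time shifts

### Shifting the law

To treat bounded and $\widetilde L^p$ test functions together, put

$$N_t(\varphi)=\min\big(\|\varphi\|_\infty,\ t^{-\theta}\|\varphi\|_p\big).$$

With $\nu$ as in Lemma 2,

$$
\|\varphi\|_{L^2(\nu_s)}\lesssim N_s(\varphi)\le(1\vee t/s)^\theta N_t(\varphi).\tag{11}
$$

Fix $t\in(0,T]$ and $\varphi$ with $N_t(\varphi)\le1$. Write $V_s=\nabla P_{t-s}\varphi$, so that $V_s=0$ for $s\ge t$. For $0<s<t$, (6) and (11) give
$$\|V_s\|_\infty\lesssim(t-s)^{-1/2}N_{t-s}(\varphi)\le t^\theta(t-s)^{\gamma-1}.$$
Hence, for every vector field $f$,

$$
N_s(f\cdot V_s)\lesssim K(t,s)\|f\|_p,\qquad K(t,s):=(t/s)^\theta(t-s)^{\gamma-1}.\tag{12}
$$

Since $\theta<1/2$, scaling gives

$$
\int_0^tK(t,s)\,ds\lesssim t^\gamma,\qquad\int_0^tK(t,s)s^{-1/2}ds\lesssim t^{-\theta}.\tag{13}
$$

**Lemma 3.** *With this notation,*

$$
\int_0^{t+\eta}\sup_{\|f\|_p\le1}\big|\nu_s\big(f\cdot(V_{s-\eta}-V_s)\big)\big|\,ds\lesssim\sqrt\eta\,t^{-\theta},\tag{14}
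$$

$$
|\nu_{t+\eta}(\varphi)-\nu_t(\varphi)|\lesssim\sqrt{\eta/t}.\tag{15}
$$

*In particular, $\|\nu_{t+\eta}-\nu_t\|_{\rm var}\lesssim\sqrt{\eta/t}$.*

*Proof.* By (8) with $\rho=p$ and $\rho=\infty$, we have $N_t(V_{s-\eta}-V_s)\lesssim k_\eta(t-s)$. By Cauchy–Schwarz and (11), the integrand in (14) is therefore $\lesssim s^{-\theta}(1\vee t/s)^\theta k_\eta(t-s)$. Splitting at $s=t/2$ bounds the integral by a constant times

$$\frac{\sqrt\eta}t\,t^\theta\int_0^{t/2}s^{-2\theta}ds+t^{-\theta}\int_{\mathbb R} k_\eta\lesssim\sqrt\eta\,t^{-\theta}.$$

For (15), subtract (10) at time $t$ from (10) at time $t+\eta$. By (7) and (14), the difference is $\lesssim(1\wedge\eta/t)+\sqrt\eta\,t^{-\theta}\lesssim\sqrt{\eta/t}$. $\square$

### The averaging lemma

From now on, fix $\varepsilon>0$ and $h\in(0,1]$, and put

$$B^\varepsilon_r=b(r/\varepsilon,\cdot,\mu^\varepsilon_r),\qquad B_r=\bar b(\cdot,\mu_r),\qquad F_r=B^\varepsilon_r-B_r,$$

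$$e(r)=\omega(h/\varepsilon)+\sqrt{h/r}+\|\mu^\varepsilon_r-\mu_r\|_{\rm var}.$$

Lemmas 2 and 3 apply to both $X^\varepsilon$ and $X$, and $\|F_r\|_p\le2\kappa$.

**Lemma 4.** *Let $\Lambda_r$, $r>0$, be integral operators from $\widetilde L^p$ to $\mathcal X\in\{\mathbb R,L^\infty,\widetilde L^p\}$. Suppose that $\Lambda_r=0$ for $r\ge T$ and $\int_0^T\|\Lambda_r\|\,dr<\infty$. Then*

$$
\Big\|\int_0^T\Lambda_rF_r\,dr\Big\|_{\mathcal X}\lesssim\int_0^T\|\Lambda_r\|\,e(r)\,dr+\sup_{\eta\le h}\int_0^T\|\Lambda_{r+\eta}-\Lambda_r\|\,dr .
$$

In our applications the kernels are jointly measurable, the integrals converge absolutely at each point, and the operator norms are replaced by explicit measurable majorants.

*Proof.* Put $F_r=0$ for $r<0$ and $\bar F_r=\frac1h\int_0^hF_{r-\eta}\,d\eta$. We claim that $\|\bar F_r\|_p\lesssim e(r)$.

For $r\le2h$ this holds because $\sqrt{h/r}\ge1/\sqrt2$. For $r>2h$, replace both laws $\mu^\varepsilon_{r-\eta}$ and $\mu_{r-\eta}$ in $F_{r-\eta}$ by $\mu_r$. By (A1) and Lemma 3, the error is $\lesssim\sqrt{h/r}+\|\mu_r^\varepsilon-\mu_r\|_{\rm var}$. By (A2), the remaining average has norm at most $\kappa\,\omega(h/\varepsilon)$. This proves the claim.

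A change of variable gives $\int_0^\infty\Lambda_rF_{r-\eta}\,dr=\int_0^\infty\Lambda_{r+\eta}F_r\,dr$. Averaging over $\eta$, we obtain

$$
\int_0^T\Lambda_rF_r\,dr=\int_0^T\Lambda_r\bar F_r\,dr-\frac1h\int_0^h\!\!\int_0^T(\Lambda_{r+\eta}-\Lambda_r)F_r\,dr\,d\eta .
$$

Now take norms. $\square$

## 4. Proof of the total variation estimate

Let

$$D(t)=\sup_{N_t(\varphi)\le1}|\mu_t^\varepsilon(\varphi)-\mu_t(\varphi)|\ \ge\ \|\mu^\varepsilon_t-\mu_t\|_{\rm var}.$$

The function $D$ is bounded by (11) and continuous on $(0,T]$ by (15). Take $t,\varphi,V$ as in Section 3. Duhamel's formula gives

$$
(\mu^\varepsilon_t-\mu_t)(\varphi)=\int_0^t(\mu_s^\varepsilon-\mu_s)(B^\varepsilon_s\cdot V_s)\,ds+\int_0^t\Lambda_sF_s\,ds,\qquad\Lambda_sf:=\mu_s(f\cdot V_s).
$$

By (11) and (12), the first integrand is $\lesssim K(t,s)D(s)$, and $\|\Lambda_s\|\lesssim K(t,s)$. In particular $D(t)\lesssim t^\gamma$, which proves (3) for $t\le h$.

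To apply Lemma 4, write

$$(\Lambda_{s+\eta}-\Lambda_s)f=\mu_{s+\eta}\big(f\cdot(V_{s+\eta}-V_s)\big)+(\mu_{s+\eta}-\mu_s)(f\cdot V_s).$$

The first term is controlled by (14). By (15) at time $s$ and (12), the second is $\lesssim\sqrt{\eta/s}\,K(t,s)\|f\|_p$. Thus (13) gives $\int_0^t\|\Lambda_{s+\eta}-\Lambda_s\|\,ds\lesssim\sqrt\eta\,t^{-\theta}$. Lemma 4 and (13) now yield

$$
D(t)\lesssim\psi(t)+\int_0^tK(t,s)D(s)\,ds,\qquad\psi(t):=\omega(h/\varepsilon)+\sqrt h\,t^{-\theta}.
$$

We close this inequality with an exponential weight. Let $D_\lambda=\sup_{0<t\le T}e^{-\lambda t}D(t)/\psi(t)$, which is finite. Using $\psi(s)\le(t/s)^\theta\psi(t)$ for $s\le t$, and $e^{-x}\le x^{-\gamma/2}$, we get

$$
D_\lambda\lesssim1+D_\lambda\,\lambda^{-\gamma/2}\sup_{t\le T}\int_0^t(t/s)^{2\theta}(t-s)^{\gamma/2-1}ds\lesssim1+\lambda^{-\gamma/2}D_\lambda,
$$

with constants independent of $\lambda$. Taking $\lambda$ large gives

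$$
\|\mu^\varepsilon_t-\mu_t\|_{\rm var}\le D(t)\lesssim\psi(t),\qquad0<t\le T.\tag{16}
$$

This proves (3) for $t\ge h$. $\square$

## 5. Proof of the strong estimate

Put $\delta=\omega(h/\varepsilon)+\sqrt h$. By (16), $e(r)\lesssim\delta r^{-1/2}$ on $(0,T]$. For vector-valued functions, $\nabla$ denotes the Jacobian matrix.

**Step 1. Zvonkin's map.** Consider the affine map

$$u\mapsto\Big(s\mapsto\int_s^Te^{-\lambda(r-s)}P_{r-s}\big((I+\nabla u_r)B_r\big)\,dr\Big)$$

on bounded $C^1_b$-valued functions, with norm $\sup_s(\|u_s\|_\infty+\|\nabla u_s\|_\infty)$. By (6), its Lipschitz constant and the norm of its value at $0$ are $\lesssim\int_0^\infty e^{-\lambda r}r^{\gamma-1}dr\lesssim\lambda^{-\gamma}$. Fix $\lambda$ so large that it has a fixed point $u$ of norm at most $1/2$, and put $\Phi_t(x)=x+u_t(x)$.

By (T2), applied to $e^{-\lambda s}u_s$, we have $\|u\|_{\mathcal W}\lesssim1$ and

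$$
(\partial_t+L+B\cdot\nabla)\Phi=\lambda u.\tag{17}
$$

Equivalently, $u=G(\nabla\Phi\,B-\lambda u)$. The argument of $G$ is bounded in $\widetilde L^p$, so (8) gives

$$
\|\nabla u_{r+\eta}-\nabla u_r\|_p\lesssim\int_{\mathbb R} k_\eta\lesssim\sqrt\eta\qquad(r+\eta\le T).\tag{18}
$$

**Step 2. The corrector.** Let $w=G(\nabla\Phi\,F)\in\mathcal W$. We show that

$$
\sup_s\|w_s\|_\infty+[\nabla w]\lesssim\delta.\tag{19}
$$

Let $(S_t,\mathcal X,a)$ be either $(P_t,L^\infty,\theta)$ or $(\nabla P_t,\widetilde L^p,\frac12)$. In both cases $a+\theta<1$, and (6) and (8) give

$$\|S_t\|_{p\to\mathcal X}\lesssim t^{-a},\qquad\|S_t\|_{p/2\to\mathcal X}\lesssim t^{-a-\theta},\qquad\|S_{t+\eta}-S_t\|_{p\to\mathcal X}\lesssim k_\eta(t).$$

Fix $s$ and put $\Lambda_rf=S_{r-s}(\nabla\Phi_r f)\mathbf 1_{r<T}$. Then $\int_0^T\Lambda_rF_r\,dr$ equals $w_s$ in the first case and $\nabla w_s$ in the second. For $r<T-\eta$,

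$$(\Lambda_{r+\eta}-\Lambda_r)f=(S_{r-s+\eta}-S_{r-s})(\nabla\Phi_{r+\eta}f)+S_{r-s}\big((\nabla u_{r+\eta}-\nabla u_r)f\big).$$

By (18) and Hölder's inequality, this operator has norm
$$\lesssim k_\eta(r-s)+\sqrt\eta\,(r-s)^{-a-\theta}\mathbf 1_{r>s}.$$
For $r\ge T-\eta$ the difference is $-\Lambda_r$, whose norm has integral $\lesssim\eta^{1-a}\le\sqrt\eta$ over this range. Hence $\int_0^T\|\Lambda_{r+\eta}-\Lambda_r\|\,dr\lesssim\sqrt\eta$, and Lemma 4 gives

$$\Big\|\int_0^T\Lambda_rF_r\,dr\Big\|_{\mathcal X}\lesssim\delta\int_s^T(r-s)^{-a}r^{-1/2}dr+\sqrt h .$$

Therefore $\|w_s\|_\infty\lesssim\delta$ and $\|\nabla w_s\|_p\lesssim\delta\,(1+\log(T/s))$. The logarithm lies in $L^q(0,T)$, so (19) follows.

**Step 3. Comparing the paths.** Put

$$Z_t=(\Phi_t+w_t)(X_t^\varepsilon)-\Phi_t(X_t),\qquad R_t=\big(|Z_t|^2+\delta^2\big)^{1/2}.$$

Since $|x-y|\le2|\Phi_t(x)-\Phi_t(y)|$, (19) gives $|X^\varepsilon_t-X_t|\lesssim R_t$. Also $Z_0=w_0(\xi)$, so $R_0\lesssim\delta$.

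Apply Itô's formula, using (17) and $(\partial_t+L)w=-\nabla\Phi\,F$. The oscillating terms $\pm(\nabla\Phi\,F)(X^\varepsilon)$ cancel. With $\Sigma=\nabla\Phi\,\sigma$, we obtain $dZ_t=\alpha_t\,dt+\beta_t\,dW_t$, where

$$
\begin{aligned}
\alpha_t&=\lambda\big(u_t(X^\varepsilon_t)-u_t(X_t)\big)+(\nabla w_t\,B^\varepsilon_t)(X^\varepsilon_t),\\
\beta_t&=\Sigma_t(X_t^\varepsilon)-\Sigma_t(X_t)+(\nabla w_t\,\sigma)(X_t^\varepsilon).
\end{aligned}
$$

Define

$$g=1+|B^\varepsilon|+\delta^{-1}|\nabla w|+\mathcal M|\nabla\Sigma|,\qquad\Gamma_t=g_t(X^\varepsilon_t)+g_t(X_t).$$

We have $|\nabla\Sigma|\lesssim|\nabla^2u|+|\nabla\sigma|$, so $[g]\lesssim1$ by Step 1, (19) and (T4). By Lemma 2(a) and Cauchy–Schwarz, $\int_0^T\Gamma_t^2\,dt$ has bounded exponential moments of every order.

Both processes have densities by Lemma 2(b), so the null set in (T4) can be ignored. Since $\delta\le R$ and $\Sigma$ is bounded,

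$$|\alpha|\lesssim R\,\Gamma^2,\qquad|\beta|\lesssim R\,\Gamma\qquad dt\otimes\mathbb P\text{-a.e.}$$

At $z=Z_t$, the function $\frac12\log(|z|^2+\delta^2)$ has gradient at most $1/R_t$ and Hessian $\lesssim1/R_t^2$. Itô's formula therefore gives

$$
\log R_t\le\log R_0+C\int_0^T\Gamma_s^2\,ds+M_t,\qquad\langle M\rangle_T\le C\int_0^T\Gamma_s^2\,ds,
$$

where $M$ is a continuous local martingale with $M_0=0$. Multiply by $m$, exponentiate, and apply Cauchy–Schwarz and (9). The result is $\mathbb E\sup_{t\le T}R_t^m\lesssim\delta^m$. This proves (4) and completes the proof of Theorem 1. $\square$

## 6. The exponent in (4) is optimal

Take $d=1$, $\sigma=1$, $\xi=0$ and, for a given small $\varepsilon$, $b(t,x)=\cos(t+x/\sqrt\varepsilon)$. The hypotheses hold with $\kappa=1$, $\bar b=0$ and $\omega(\tau)=2|\sin(\tau/2)|/\tau$, none of which depends on $\varepsilon$. For $h=2\pi\varepsilon$ we have $\omega(h/\varepsilon)=0$.

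Let $\phi_t=t/\varepsilon+X^\varepsilon_t/\sqrt\varepsilon$ and $I_n=\mathbb E\int_0^Te^{in\phi_t}dt$, so that $|I_n|\le I_0=T$. Itô's formula for $e^{in\phi_t}$ gives

$$\Big(in-\frac{n^2}2\Big)I_n+\frac{in\sqrt\varepsilon}2\,(I_{n-1}+I_{n+1})=O(\varepsilon).$$

The case $n=2$ gives $I_2=O(\sqrt\varepsilon)$. The case $n=1$ then gives

$$\mathbb E(X^\varepsilon_T-X_T)=\operatorname{Re}I_1=-\tfrac25T\sqrt\varepsilon+O(\varepsilon).$$

So $\sqrt h$ in (4) cannot be replaced by $o(\sqrt h)$ with a constant that depends only on the stated parameters.
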